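\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\title[The $n\times1$ converse theorem]{The range of the $n\times1$ converse theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the problem of Nien and Zhang of recovering a representation of $\GL_n(\F_q)$, $q=p^f$, from its gamma factors twisted by characters of $\F_q^\times$. For generic representations, we prove that the first $n$ for which this is impossible has order of magnitude $p^{\lceil f/2\rceil}$, and that it equals $\sqrt q+1$ when $q$ is a square. Over prime fields, this extends Yun's range $n\lesssim\sqrt p/2$ to $n<3(p-1)/(4\pi)$. For cuspidal representations with given central character, we prove that recovery is possible for all $n$ outside an explicit set whose upper density tends to zero as $q\to\infty$. The proofs rest on Stickelberger's theorem, the integrality of the leading coefficient of a formal logarithm, and an averaging argument for Dirichlet characters.
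\end{abstract}
\maketitle

\section{Introduction}
Let $q=p^f$ be a power of a prime $p$, and let $\psi(t)=\zeta_p^{\Tr_{\F_q/\F_p}(t)}$ be the standard additive character of $\F_q$. Let $n\ge2$, and let $\tau$ be an irreducible generic complex representation of $\GL_n(\F_q)$, with normalized Bessel function $\cB_\tau$ relative to $\psi$. The gamma factor of $\tau$ twisted by a character $\eta$ of $\F_q^\times$ is
\begin{equation}\label{eq:def}
 \gamma(\tau\times\eta)=\sum_{t\in\F_q^\times}
 \cB_\tau\begin{pmatrix}0&I_{n-1}\\ t&0\end{pmatrix}\eta(t).
\end{equation}
For cuspidal $\tau$ this is the Rankin--Selberg gamma factor. The \emph{$n\times1$ converse theorem} is said to hold for a class of representations if these $q-1$ numbers distinguish its members up to isomorphism.

Nien~\cite{Nien14} proved that a cuspidal representation is determined by its central character and its twists by generic representations of $\GL_m(\F_q)$ with $m\le n/2$. Nien and Zhang~\cite[\S1]{NZ} asked which representations are already determined by the twists with $m=1$. They proved the $n\times1$ converse theorem for cuspidal representations when $q=p$ and $n\le5$, and found counterexamples for $q=3$. In an appendix to their paper, Yun proved it for all generic representations when
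\begin{equation}\label{eq:yun}
 n<\frac{q-1}{2\sqrt q}+1.
\end{equation}
More recently, Adrian, Diamond, Kramer and Tam~\cite{ADKT} treated cuspidal representations when $q=p$ and $(p^n-1)/(p-1)$ is prime. To our knowledge, the range~\eqref{eq:yun} has not been extended. We determine the true range for generic representations up to an absolute constant, and exactly when $q$ is a square.

Let $\nu(q)\le\infty$ be the least $n$ for which the $n\times1$ converse theorem fails for the irreducible generic representations of $\GL_n(\F_q)$. It then fails for all larger $n$ as well (see Section~\ref{sec:gauss}), so it holds if and only if $n<\nu(q)$.

\begin{theorem}[Generic representations]\label{thm:generic}
Let $q=p^f$.
\begin{enumerate}
\item If $f=1$, then $\nu(p)\ge\dfrac{3(p-1)}{4\pi}$, and $\nu(p)\le p-1$ for $p\ge11$.
\item If $f$ is even, then $\nu(q)=\sqrt q+1$.
\item If $f=2a+1\ge3$, then $\frac15p^{a+1}<\nu(q)\le p^{a+1}+p^a+2$.
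\end{enumerate}
\end{theorem}
In particular, for all $q\ge8$,
\[
 \tfrac15\,p^{\lceil f/2\rceil}<\nu(q)\le2\,p^{\lceil f/2\rceil}.
\]
We do not determine the best constants for odd $f$.

For cuspidal representations, the size of $n$ is not in itself an obstruction. Put
\begin{equation}\label{eq:P}
 P(n)=\max\{\ell\text{ prime}:\ \ell-1\text{ divides }2n\},
\end{equation}
so that $3\le P(n)\le2n+1$.

\begin{theorem}[Cuspidal representations]\label{thm:cusp}
There is an absolute constant $c>0$ with the following property. Suppose that
\begin{enumerate}
\item $P(n)\le c\sqrt q$; or
\item $P(n)\le cq$, and either $q$ is a square or $n$ is odd.
\end{enumerate}
If two irreducible cuspidal representations $\tau,\tau'$ of $\GL_n(\F_q)$ have the same central character, and $\gamma(\tau\times\eta)=\gamma(\tau'\times\eta)$ for all characters $\eta$ of $\F_q^\times$, then $\tau\cong\tau'$.
\end{theorem}
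By a theorem of Erd\H os and Wagstaff~\cite{EW}, the integers $n$ that violate the first hypothesis have upper density tending to zero as $q\to\infty$. For square $q$, the second hypothesis covers every $n$ with $2n+1\le cq$.

Both theorems are statements about products of Gauss sums. Yun's proof compares Kloosterman sheaves. We use his method to obtain $\nu(q)\ge\sqrt q+1$, which settles the lower bound for square $q$. To go further, we use the valuations of the Gauss sums at all primes above $p$. A generic representation corresponds to a multiset of $n$ roots of unity. Stickelberger's theorem shows that, if two representations have the same gamma factors, then the first unequal power sums of their multisets are close in every complex embedding. On the other hand, a formal logarithm shows that the difference of these power sums is divisible by their index. The two facts are incompatible when $n$ is small.

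Stickelberger's theorem is also combined with the power sums in a formal logarithm in the distinctness theorems of Wan~\cite{Wan} and Kyselov~\cite{Kys} for Kloosterman and inverted Kloosterman sums. There the power sums lie in $\F_p$, whereas ours are cyclotomic integers. For Theorem~\ref{thm:cusp} we decompose the valuations according to odd Dirichlet characters, a method used by Koblitz and Rohrlich~\cite{KR} and Aoki~\cite{Aoki} for Fermat varieties. Its usual difficulty is the vanishing of Euler factors, which we overcome by averaging over characters of conductor dividing $q-1$.

Section~\ref{sec:gauss} translates the problem into Gauss sums. The lower bounds for odd $f$ are obtained in Section~\ref{sec:power}, and a distinctness criterion for single Gauss sums in Section~\ref{sec:dirichlet}. Section~\ref{sec:main} completes the proofs of the theorems, and Section~\ref{sec:cons} contains three applications.

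\subsection*{Notation}
Throughout, $M=q-1$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. We write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for its distance to $\Z$. The group of elements of $\Q/\Z$ of order prime to $p$ is denoted by $X$, and its $m$-torsion by $X[m]$. The symbol $\sqcup$ denotes the sum of multisets, and $\E$ denotes an arithmetic mean.

\section{Gauss sums and preliminary bounds}\label{sec:gauss}
Fix a valuation $v$ of $\overline\Q\subset\mathbb C$ with $v(p)=1$. Identify its residue field with $\overline\F_q$, and let $\omega$ be the Teichm\"uller character. For $\alpha\in X[q^d-1]$, put
\[
 g_d(\alpha)=-\sum_{t\in\F_{q^d}^\times}\omega(t)^{-(q^d-1)\alpha}\,\psi(\Tr_{\F_{q^d}/\F_q}t).
\]
The characters of $\F_q^\times$ are $\chi_x=\omega^{-Mx}$, for $x\in X[M]$. Stickelberger's theorem~\cite[\S6.2]{Wash} states that
\begin{equation}\label{eq:stick}
 v(g_d(\alpha))=\sum_{j=0}^{fd-1}\{p^j\alpha\}.
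\end{equation}

A \emph{parameter} of degree $n$ is a multiset $A$ of $n$ elements of $X$ such that $qA=A$. It is a sum of orbits under multiplication by $q$. If these have lengths $d_i$ and representatives $\alpha_i$, we put
\[
 g(A)=\prod_i g_{d_i}(\alpha_i),\qquad \det A=\sum_{\alpha\in A}\alpha\in X[M].
\]
Let $z(A)$ be the multiplicity of $0$ in $A$. The elementary properties of Gauss sums give
\begin{gather}
 g(pA)=g(A),\qquad |g(A)|^2=q^{\,n-z(A)},\label{eq:basic}\\
 g(A)g(-A)=\chi_{\det A}(-1)\,q^n\quad\text{if }0\notin A.\label{eq:reflect}
\end{gather}

We use the following known dictionary. The formula for the gamma factor is due to Nien~\cite{Nien17} in the cuspidal case. In general, it is the Mellin transform of the formula of Curtis and Shinoda for the Bessel values in~\eqref{eq:def}; see~\cite[Theorem~1.1 and \S2]{Zel}.

\begin{lemma}\label{lem:dict}
The isomorphism classes of irreducible generic representations of $\GL_n(\F_q)$ are in bijection with the parameters of degree $n$. The representation $\tau$ with parameter $A$ is cuspidal precisely when $A$ is one orbit of length $n$. Its central character is $\chi_{\det A}^{-1}$, and
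\[
 \gamma(\tau\times\chi_x^{-1})=(-1)^nq^{1-n}\chi_x(-1)^{n-1}g(A+x)\qquad(x\in X[M]).
\]
\end{lemma}

Accordingly, we call two parameters $A,B$ of the same degree \emph{equivalent} if $g(A+x)=g(B+x)$ for all $x\in X[M]$. Adjoining $0$ to both preserves equivalence, so a failure of the converse theorem persists in all higher degrees. Since Gauss sums are nonzero, removing the common part of $A$ and $B$ also preserves equivalence. By~\eqref{eq:basic}, each element of $X[M]$ has the same multiplicity in two equivalent parameters. Hence any two distinct equivalent parameters contain a \emph{reduced pair}: two nonempty, disjoint, equivalent parameters with no element in $X[M]$. Thus $\nu(q)$ is the least degree of a reduced pair.

The next two lemmas use the Kloosterman sheaf $\cK_A$ of a parameter $A$ of degree $n$; see~\cite[Theorem~4.1.1 and \S8.8]{GKM} and the appendix to~\cite{NZ}. This sheaf on $\mathbb G_m/\F_q$ is lisse of rank $n$, pure of weight $n-1$ and geometrically irreducible. Geometrically, it is the usual Kloosterman sheaf formed from the $n$ characters in $A$. Up to a constant sign, its trace function is
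\begin{equation}\label{eq:K}
 K_A(t)=\frac1M\sum_{x\in X[M]}g(A+x)\chi_x(t)^{-1}.
\end{equation}

\begin{lemma}\label{lem:weil}
Every reduced pair has degree $n\ge\sqrt q+1$.
\end{lemma}
\begin{proof}
For a reduced pair $A,B$, Parseval's identity and~\eqref{eq:basic} give
\[
 \sum_{t\in\F_q^\times}K_A(t)\overline{K_B(t)}=q^n.
\]
Up to sign, the summand is the trace function of $\cK_A\otimes\cK_B^\vee(1-n)$, which is pure of weight $2n-2$. Up to a shift, the geometric cohomology with compact support of this sheaf is the stalk at $1$ of the hypergeometric complex of type $(n,n)$ attached to $A$ and $B$.

Since $A$ and $B$ are disjoint, \cite[Theorem~8.4.2]{ESDE} applies. It states that this complex is a shifted sheaf, lisse of rank $n$ away from $1$ and extended across $1$ by direct image, whose local monodromy at $1$ is a pseudoreflection. Hence only $H^1_c$ is nonzero, and it has dimension $n-1$. Deligne's bound on the weights now gives $q^n\le(n-1)q^{n-1/2}$.
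\end{proof}

We also need the Hasse--Davenport product formula without the assumption $m\mid M$. This form is well known, and we recall a short proof.

\begin{lemma}\label{lem:HD}
If $p\nmid m$ and $x\in X[M]$, then
\[
 g(X[m]+x)=\chi_{mx}(m)^{-1}g(X[m])\,g_1(mx).
\]
\end{lemma}
\begin{proof}
By~\cite[Proposition~5.6.2]{GKM}, the sheaf $\cK_{X[m]}$ is geometrically isomorphic to the direct image of $\mathcal L_{\psi(my)}$ under $y\mapsto y^m$. Both sheaves are defined over $\F_q$ and geometrically irreducible, so their trace functions are proportional. Taking Mellin transforms, we find that $g(X[m]+x)$ is a constant multiple of
\[
 -\sum_{y\in\F_q^\times}\chi_x(y^m)\psi(my)=\chi_{mx}(m)^{-1}g_1(mx).
\]
Setting $x=0$ identifies the constant.
\end{proof}

\section{Power sums and valuation identities}\label{sec:power}
In this section $A,B$ is a reduced pair of degree $n$. Let $\mu(\alpha)$ be the multiplicity of $\alpha$ in $A$ minus its multiplicity in $B$. Choose a multiple $L$ of $M$, prime to $p$, such that $A\sqcup B\subset X[L]$, and put
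\begin{equation}\label{eq:delta}
 U=(\Z/L\Z)^\times,\qquad \delta(m)=\sum_\alpha\mu(\alpha)e(m\alpha)\quad(m\in\Z/L\Z).
\end{equation}
The Galois conjugates of $\delta(m)$ are the numbers $\delta(um)$ with $u\in U$.

\begin{lemma}[The first power sum]\label{lem:first}
There is a least positive integer $k$ with $\delta(k)\ne0$. It satisfies
\[
 k\le n,\qquad p\nmid k,\qquad \E_{u\in U}|\delta(uk)|\ge k.
\]
\end{lemma}
\begin{proof}
Consider the power series
\[
 F(T)=\frac{\prod_{\beta\in B}(1-e(\beta)T)}{\prod_{\alpha\in A}(1-e(\alpha)T)},
 \qquad \log F(T)=\sum_{m\ge1}\frac{\delta(m)}mT^m.
\]
The numerator and denominator are distinct polynomials of degree $n$, so $F-1$ vanishes to order at most $n$. Hence $k$ exists, $k\le n$, and
\[
 F(T)\equiv1+\frac{\delta(k)}kT^k\pmod{T^{k+1}}.
\]
The coefficients of $F$ are algebraic integers. Therefore $\delta(k)/k$ is a nonzero algebraic integer, and $\prod_{u\in U}|\delta(uk)/k|\ge1$. The inequality of arithmetic and geometric means gives the last assertion. Finally, $\delta(pm)$ is conjugate to $\delta(m)$, so the minimality of $k$ forces $p\nmid k$.
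\end{proof}

The points of $X[M]$ divide $\mathbb R/\Z$ into $M$ arcs. Let $\theta^*=(\lfloor M\theta\rfloor+\frac12)/M$ be the midpoint of the arc containing $\theta$. Then
\begin{equation}\label{eq:mid}
 \|\theta-\theta^*\|=\frac1M\Bigl(\frac12-\|M\theta\|\Bigr).
\end{equation}
Put $s(m)=(M/\pi)\sin(\pi m/M)$, so that
\begin{equation}\label{eq:s}
 \frac2\pi\le\frac{s(m)}m\le1\qquad(0<|m|\le M/2).
\end{equation}
Negative powers of $p$ are taken modulo $L$ when they act on $X[L]$ or occur in the argument of $\delta$.

\begin{lemma}[Valuation identity]\label{lem:fourier}
Let $M\nmid k$, and choose integers $m_j\equiv kp^j\pmod M$ for $0\le j<f$. Then, for every $u\in U$,
\begin{equation}\label{eq:fourier}
 \sum_{j=0}^{f-1}\frac1{s(m_j)}\sum_\alpha\mu(\alpha)\,e\bigl(m_j(up^{-j}\alpha)^*\bigr)=0.
\end{equation}
\end{lemma}
\begin{proof}
The automorphism of $\Q(\zeta_{pL})$ that fixes $\zeta_p$ and raises $\zeta_L$ to the power $u$ sends $g(A+x)$ to $g(uA+ux)$. Hence $uA$ and $uB$ are equivalent. We take valuations by~\eqref{eq:stick}. As $uA+x$ and $uB+x$ are stable under multiplication by $q$, the result can be written as
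\begin{equation}\label{eq:val}
 \sum_{j=0}^{f-1}\sum_\alpha\mu(\alpha)\{p^{-j}(u\alpha+x)\}=0\qquad(x\in X[M]).
\end{equation}
If $w^M=1$ and $w\ne1$, then $\sum_{i=0}^{M-1}iw^i=M/(w-1)$. For $M\nmid m$, it follows that
\[
 \sum_{x\in X[M]}\{\theta+x\}e(-mx)
 =\frac{e(m\lfloor M\theta\rfloor/M)}{e(-m/M)-1}
 =\frac{e(m\theta^*)}{-2\sqrt{-1}\,\sin(\pi m/M)}.
\]
Multiply~\eqref{eq:val} by $e(-kx)$ and sum over $x$. In the $j$th term, replace $x$ by $p^jx$ and apply the last formula with $m=m_j$ and $\theta=up^{-j}\alpha$. This yields~\eqref{eq:fourier}.
\end{proof}

\begin{proposition}[Lower bounds]\label{prop:lower}
If $f=1$, then $n\ge3(p-1)/(4\pi)$. If $f=2a+1\ge3$, then $n>p^{a+1}/5$.
\end{proposition}
\begin{proof}
Let $k$ be as in Lemma~\ref{lem:first}.

Suppose first that $f=1$. We may assume that $n<M$, so that $M\nmid k$. Then~\eqref{eq:fourier} reads $\sum_\alpha\mu(\alpha)e(k(u\alpha)^*)=0$. Subtracting this from $\delta(uk)$ and using~\eqref{eq:mid}, we obtain
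\begin{equation}\label{eq:prime}
 |\delta(uk)|\le\frac{2\pi k}M\sum_{\alpha\in A\sqcup B}\Bigl(\frac12-\|uM\alpha\|\Bigr).
\end{equation}
Since the pair is reduced, $1-e(M\alpha)$ is a nonzero algebraic integer for each $\alpha\in A\sqcup B$. By the concavity of the sine,
\[
 1\le\E_u|1-e(uM\alpha)|=\E_u\,2\sin\bigl(\pi\|uM\alpha\|\bigr)
 \le2\sin\bigl(\pi\,\E_u\|uM\alpha\|\bigr).
\]
Thus $\E_u\|uM\alpha\|\ge1/6$. Averaging~\eqref{eq:prime} over $u$ gives $k\le(2\pi k/M)(2n/3)$, which is the first assertion.

Now let $f=2a+1\ge3$, and suppose that $n\le p^{a+1}/5$. Lemma~\ref{lem:weil} gives $n>p^{a+1}/\sqrt p$, so $p\ge29$. Since $k\le n$, we have
\[
 kp^a\le q/5\le M/2,\qquad M-k\ge0.99\,q.
\]
Choose $u$ with $|\delta(uk)|\ge k$. In Lemma~\ref{lem:fourier}, take all $|m_j|\le M/2$, with $m_j=kp^j$ for $j\le a$. Removing the stars in~\eqref{eq:fourier} changes the $j$th inner sum by at most $2\pi|m_j|n/M$. Hence, by~\eqref{eq:s},
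\begin{equation}\label{eq:approx}
 \Bigl|\sum_{j=0}^{f-1}\frac{\delta(um_jp^{-j})}{s(m_j)}\Bigr|
 \le\frac{\pi^2fn}M\le\frac{\pi^2}{4.95}\cdot\frac{2a+1}{29^a}<0.21.
\end{equation}

Put $S=1+1/p+\cdots+1/p^a$. The terms with $j\le a$ all have numerator $\delta(uk)$, and $0<s(m_j)\le kp^j$. Their sum therefore has absolute value at least $S$.

The other indices are $j=f-h$ with $1\le h\le a$. For these, $p^hm_j\equiv k\pmod M$, while $p^hm_j\ne k$ because $p\nmid k$. Hence $p^h|m_j|\ge M-k$. Since $|\delta|\le2n$, these terms contribute at most
\[
 2n\cdot\frac\pi2\sum_{h=1}^a\frac{p^h}{0.99\,q}\le\frac{\pi}{4.95}\,S<0.64\,S.
\]
Now~\eqref{eq:approx} gives $0.36\,S<0.21$, which contradicts $S\ge1$.
\end{proof}

\section{Dirichlet characters and distinctness}\label{sec:dirichlet}
In this section we assume one of the hypotheses of Theorem~\ref{thm:cusp}, with $c<1$ sufficiently small. Put $y=P(n)$. Let $\kappa=1$ under hypothesis~(1) and $\kappa=0$ under hypothesis~(2). In both cases,
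\begin{equation}\label{eq:y}
 y^{\kappa+1}\le cq.
\end{equation}
In particular $q\ge3/c$, so we may assume that $q$ exceeds any given absolute constant.

Write $M/\gcd(M,2)$ as a product of powers of distinct primes, and let $M_0$ be the product of those factors that exceed $10^6$. Then $M/M_0$ is bounded by an absolute constant. Put
\[
 H=\{\pm p^j:0\le j<f\}\subset(\Z/M_0\Z)^\times,\qquad \varepsilon=\frac1{500}.
\]
All Dirichlet characters below have conductor prime to $p$. Each of them, including a product of characters, is identified with the associated primitive character. A character is \emph{ramified} at the primes dividing its conductor.

\begin{lemma}\label{lem:ratio}
If $m,m'$ are distinct positive integers prime to $pM_0$, and $mm'\le4y^{\kappa+1}$, then $m/m'\notin H$.
\end{lemma}
\begin{proof}
Suppose that $m\equiv\pm p^jm'\pmod{M_0}$ with $0\le j<f$. The integers $k=mM/M_0$ and $k'=m'M/M_0$ are distinct and prime to $p$. Hence $k\mp p^jk'$ and $k'\mp p^{f-j}k$ are nonzero multiples of $M$. If $k,k'\le M/2$, then $p^jk'\ge M/2$ and $p^{f-j}k\ge M/2$, so
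\[
 kk'\ge\frac{M^2}{4q}\ge\frac q{16}.
\]
The same bound is clear if $k$ or $k'$ exceeds $M/2$. It contradicts~\eqref{eq:y} when $c$ is small.
\end{proof}

For a character $\theta$ with $\theta(q)=1$, let $R(\theta)$ be the set of characters $\rho$ modulo $M_0$ such that $\theta\rho$ is odd, is trivial on $p$, and is ramified at every prime dividing $M_0$.

\begin{lemma}[Averages over twists]\label{lem:twists}
The set $R(\theta)$ is nonempty, and
\[
 \bigl|\E_{\rho\in R(\theta)}\,\rho(w)\bigr|\le\varepsilon
 \qquad\text{for all }w\in(\Z/M_0\Z)^\times\setminus H.
\]
\end{lemma}
\begin{proof}
Let $R'$ be the set of $\rho$ satisfying only the ramification condition. The components of $\rho\in R'$ at the prime powers $r^s\parallel M_0$ vary independently, each over all characters modulo $r^s$ with at most one exception. If $w\not\equiv1\pmod{r^s}$, the mean value of that component at $w$ is at most $1/(\varphi(r^s)-1)\le r^{-s/2}$ in absolute value. Therefore
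\begin{equation}\label{eq:t}
 |\E_{R'}\,\rho(w)|\le t(w)^{-1/2},\qquad
 t(w)=\prod_{\substack{r^s\parallel M_0\\ w\not\equiv1\ (r^s)}}r^s.
\end{equation}
Since $(\theta\rho)(p)^f=1$, the indicator function of $R(\theta)$ on $R'$ is $I(\rho)/(2f)$, where
\[
 I(\rho)=\sum_{\sigma=\pm1}\sum_{j=0}^{f-1}\sigma\,(\theta\rho)(\sigma p^j).
\]

If $(\sigma,j)\ne(1,0)$, then $\gcd(p^j-\sigma,M)\le\sqrt q+1$. This is clear for $j=0$ and $j=f/2$, and otherwise the gcd divides $p^{\gcd(2j,f)}-1<\sqrt q$. Hence $t(\sigma p^j)\ge M_0/(\sqrt q+1)\ge q^{2/5}$, and~\eqref{eq:t} gives
\[
 \E_{R'}\,I(\rho)\ge1-2fq^{-1/5}>0.
\]

Now let $w\notin H$. Each of the $2f$ numbers $t(\sigma p^jw)$ exceeds $10^6$. Since $t(w_1/w_2)\le t(w_1)t(w_2)$, at most one of them is smaller than $q^{1/5}$. Thus
\[
 |\E_{R'}\,I(\rho)\rho(w)|\le10^{-3}+2fq^{-1/10}.
\]
As $f\le\log_2q$, the quotient of the last two means is at most $\varepsilon$ in absolute value when $q$ is large.
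\end{proof}

Let $N$ divide $q^n-1$, and let $G_N$ be the group of characters modulo $N$ that are trivial on $q$. For $\theta\in G_N$, let $S_N(\theta)$ be the set of odd primes dividing $N$ at which $\theta$ is unramified. We call $\theta$ \emph{admissible} if $S_N(\theta)$ has at most $\kappa+1$ elements, none of which exceeds $y$.

\begin{lemma}\label{lem:adm}
There is an admissible $\theta_0\in G_N$ with $|S_N(\theta_0)|\le\kappa$. The quotients of admissible characters generate $G_N$.
\end{lemma}
\begin{proof}
For an odd prime $\ell$ with $\ell^s\parallel N$, $s\ge1$, let $C_\ell\subset G_N$ be the subgroup of characters whose conductor divides $\ell^s$. Its order is the index of $\langle q\rangle$ in $(\Z/\ell^s\Z)^\times$. If $|C_\ell|\le2$, then $\ell-1$ divides $2n$, so $\ell\le y$.

Let $\Lambda$ be the set of $\ell$ with $|C_\ell|=1$. For $\ell\in\Lambda$, the Legendre symbol $\lambda_\ell$ satisfies $\lambda_\ell(q)=-1$. If $\kappa=0$, then $q$ is a square modulo every prime dividing $q^n-1$, so $\Lambda$ is empty.

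Let $G'\subset G_N$ be generated by the groups $C_\ell$ and the products $\lambda_\ell\lambda_{\ell'}$ with $\ell,\ell'\in\Lambda$. Multiplying by elements of $G'$, we can make any character ramified at all odd primes of $N$ outside $\Lambda$, and we can remove its unramified primes in $\Lambda$ two at a time. Thus every coset of $G'$ contains a character $\theta$ with $S_N(\theta)\subset\Lambda$ and $|S_N(\theta)|\le\kappa$. Such a character is admissible. Let $\theta_0$ be one that lies in $G'$.

It remains to write each generator of $G'$ as a quotient of admissible characters. Let $\xi\in C_\ell$. If $|C_\ell|=2$, then $\theta_0$ and $\theta_0\xi$ are both admissible. If $|C_\ell|\ge3$, replace the $\ell$-component of $\theta_0$ by an element of $C_\ell\setminus\{1,\xi^{-1}\}$. The resulting character and its product with $\xi$ are both admissible.

Finally, let $\ell,\ell'\in\Lambda$ be distinct, so that $\kappa=1$. Replace the part of $\theta_0$ at the primes of $\Lambda$ by $\prod_{r\in\Lambda}\lambda_r$ if $|\Lambda|$ is even, and by $\prod_{r\in\Lambda\setminus\{\ell\}}\lambda_r$ if $|\Lambda|$ is odd. The resulting character $\theta$ lies in $G'$. Both $S_N(\theta)$ and $S_N(\theta\lambda_\ell\lambda_{\ell'})$ are contained in $\{\ell,\ell'\}$, so both characters are admissible.
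\end{proof}

We can now prove that a single Gauss sum determines a character of suitable order. Other criteria of this kind are given in~\cite{ADKT}.

\begin{proposition}[Distinctness of Gauss sums]\label{prop:single}
Let $\alpha,\beta\in X[q^n-1]$ have orders divisible by $M_0$. If $g_n(\alpha)=g_n(\beta)$, then $\beta=p^j\alpha$ for some $j\ge0$.
\end{proposition}
\begin{proof}
Write $\alpha=b/N$ and $\beta=b'/N'$ in lowest terms. For a character $\theta$, put
\[
 E_N(\theta)=\prod_{\ell\mid N}(1-\theta(\ell)),\qquad
 c_\alpha(\theta)=
 \begin{cases}
 \overline\theta(b)E_N(\theta)/\varphi(N),&\text{if the conductor of $\theta$ divides }N,\\
 0,&\text{otherwise}.
 \end{cases}
\]
Define $c_\beta$ in the same way. For odd $\theta$, the mean of $\theta(u)\{u\alpha\}$, over the units $u$ modulo a common multiple of $N$ and the conductor, is $B_{1,\theta}\,c_\alpha(\theta)$. The generalized Bernoulli number $B_{1,\theta}$ is nonzero~\cite[Chapter~4]{Wash}. By Galois conjugation, $g_n(u\alpha)=g_n(u\beta)$ for all units $u$. Hence~\eqref{eq:stick} gives
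\begin{equation}\label{eq:cequal}
 c_\alpha(\theta)=c_\beta(\theta)\qquad\text{whenever }\theta(-1)=-1\text{ and }\theta(p)=1.
\end{equation}

Let $\theta\in G_N$ be admissible, and let $\rho$ range over $R(\theta)$. For a prime $\ell\nmid pM_0$ at which $\theta$ is unramified, put $z_\ell=\theta(\ell)\rho(\ell)$. Lemmas~\ref{lem:ratio} and~\ref{lem:twists} show that, for integers $e_\ell$,
\begin{equation}\label{eq:monomial}
 \Bigl|\E\prod_\ell z_\ell^{e_\ell}\Bigr|\le\varepsilon
 \qquad\text{if }1<\prod_\ell\ell^{|e_\ell|}\le4y^{\kappa+1}.
\end{equation}
The number $E_N(\theta\rho)$ is the product of the factors $1-z_\ell$ over a subset of $S_N(\theta)\cup\{2\}$ that does not depend on $\rho$. By~\eqref{eq:monomial}, its mean is within $7\varepsilon$ of $1$. Consequently,
\begin{equation}\label{eq:nonzero}
 E_N(\theta\rho)\ne0\quad\text{for some }\rho\in R(\theta).
\end{equation}

\emph{Step 1: $N=N'$.} Take $\theta=\theta_0$ from Lemma~\ref{lem:adm}. Let $S$ be the set of primes $\ell\mid N$ with $\ell\nmid M_0$ at which $\theta_0$ is unramified. It consists of at most $\kappa$ odd primes, each at most $y$, and possibly the prime $2$. By~\eqref{eq:cequal} and~\eqref{eq:nonzero}, some $\theta_0\rho$ has conductor dividing $N'$. Since $M_0\mid N'$, the conductor of $\theta_0$ divides $N'$. Thus every prime that divides $N$ but not $N'$ lies in $S$. By symmetry, every prime that divides $N'$ but not $N$ lies in a set $S^*$ of the same form.

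Let $S'$ be the set of primes $\ell\mid N'$ with $\ell\nmid M_0$ at which $\theta_0$ is unramified. Then $S'\subset S\cup S^*$, and~\eqref{eq:cequal} gives
\begin{equation}\label{eq:squares}
 \prod_{\ell\in S}(2-z_\ell-z_\ell^{-1})=C\prod_{\ell\in S'}(2-z_\ell-z_\ell^{-1})
 \qquad(\rho\in R(\theta_0)),
\end{equation}
where $C=\varphi(N)^2/\varphi(N')^2$. We have $|S|\le2$ and $|S'|\le3$, so the absolute values of the coefficients of the two products sum to at most $16$ and $64$, respectively. Taking means and using~\eqref{eq:monomial}, we find $C(1-64\varepsilon)\le4+16\varepsilon$. Hence $C<5$.

Suppose that a prime $\ell_0$ divides $N$ but not $N'$. Then $\ell_0\in S\setminus S'$. Multiply~\eqref{eq:squares} by $z_{\ell_0}$. Every nonconstant monomial that occurs is still covered by~\eqref{eq:monomial}, because
\[
 \ell_0\prod_{\ell\in S}\ell\le4y^{\kappa+1},\qquad
 \ell_0\prod_{\ell\in S'}\ell\le\prod_{\ell\in S\cup S^*}\ell\le2y^{2\kappa}.
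\]
The left side now has constant term $-2^{|S|-1}$, and the right side has none. Taking means gives $1-16\varepsilon\le5\cdot64\varepsilon$, which is false.

By symmetry, $N$ and $N'$ have the same prime divisors. Hence $E_N=E_{N'}$, and~\eqref{eq:cequal} and~\eqref{eq:nonzero} give $\varphi(N)=\varphi(N')$. Since also $\varphi(N)/N=\varphi(N')/N'$, we obtain $N=N'$.

Put $w=b'/b\in(\Z/N\Z)^\times$. For admissible $\theta$ and $\rho\in R(\theta)$, equation~\eqref{eq:cequal} now says that
\begin{equation}\label{eq:w}
 (\theta\rho)(w)=1\quad\text{or}\quad E_N(\theta\rho)=0.
\end{equation}

\emph{Step 2: the image of $w$ modulo $M_0$ lies in $H$.} By~\eqref{eq:w},
\begin{equation}\label{eq:wH}
 |E_N(\theta_0\rho)|^2=|E_N(\theta_0\rho)|^2\,\theta_0(w)\rho(w)\qquad(\rho\in R(\theta_0)).
\end{equation}
Expand $|E_N(\theta_0\rho)|^2=\sum_h a_h\rho(h)$, where $h$ runs over the numbers $\prod_{\ell\in S}\ell^{e_\ell}$ with $e_\ell\in\{0,\pm1\}$. Here $a_1=2^{|S|}$, the other coefficients satisfy $|a_h|\le a_1/2$, and $\sum_h|a_h|\le16$. Since $\prod_{\ell\in S}\ell^2\le4y^{2\kappa}$, Lemma~\ref{lem:ratio} shows that the numbers $h$ lie in distinct cosets of $H$.

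If $w\notin H$, then $hw\in H$ for at most one $h$, and this $h$ is not $1$. Taking means in~\eqref{eq:wH} and applying Lemma~\ref{lem:twists} would give $a_1-16\varepsilon\le a_1/2+16\varepsilon$. This contradicts $a_1\ge1$.

\emph{Step 3: $w$ is a power of $p$.} By Step~2, we can write $w=\sigma p^jw'$ with $\sigma=\pm1$ and $w'\equiv1\pmod{M_0}$. Let $\theta$ be any admissible character, and choose $\rho$ as in~\eqref{eq:nonzero}. Since $\theta\rho$ is odd and trivial on $p$, equation~\eqref{eq:w} gives $\theta(w')=\sigma$. Thus every quotient of admissible characters is trivial on $w'$. By Lemma~\ref{lem:adm}, all of $G_N$ is trivial on $w'$. Therefore $w'$ is a power of $q$ modulo $N$, and $\sigma=\theta_0(w')=1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\subsection{Generic representations}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The lower bounds are Lemma~\ref{lem:weil} and Proposition~\ref{prop:lower}. For each upper bound, we exhibit two distinct equivalent parameters of the stated degree.

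(1) Let $q=p\ge11$ and $h=M/2$. For $i\in\{1,3\}$, put
\[
 C_i=\{\alpha\in X:h\alpha=i/M\},\qquad A_i=C_i\sqcup(-C_i).
\]
The parameters $A_1,A_3$ have degree $p-1$, and they are distinct because $3\not\equiv\pm1\pmod M$. Let $x\in X[M]$. Since $hx\in\{0,1/2\}$ and $M\ge10$, the set $C_i+x$ does not contain $0$. Since $2x\in X[h]$, we have $-C_i+x=-(C_i+x)$. By~\eqref{eq:reflect},
\[
 g(A_i+x)=\chi_{\det(C_i+x)}(-1)\,p^h,\qquad
 \det(C_i+x)=\frac iM+\frac{h-1}2+hx.
\]
As $\chi_{2/M}(-1)=1$, this value is the same for $i=1$ and $i=3$.

(2) Let $q=Q^2$, and put
\begin{equation}\label{eq:square}
 A=\{\alpha\in X:(Q+1)\alpha=1/M\},\qquad B=QA.
\end{equation}
These parameters have degree $Q+1$, and they are distinct because $Q\not\equiv1\pmod M$. For $x\in X[M]$, the element $(Q-1)x$ lies in $X[Q+1]$, so translation by it preserves $B$. Hence~\eqref{eq:basic} gives
\[
 g(A+x)=g(B+Qx)=g(B+x).
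\]

(3) Let $f=2a+1\ge3$, $m=p^a+1$ and $m'=p^{a+1}+1$. Both integers are congruent to $1$ modulo $p$. Moreover $m'\equiv p^{a+1}m\pmod M$, so $g_1(m'x)=g_1(mx)$ for $x\in X[M]$. By Lemma~\ref{lem:HD}, the ratio $g(X[m']+x)/g(X[m]+x)$ is independent of $x$. Therefore
\[
 A=X[m]\sqcup\bigl(X[m']+\tfrac1M\bigr),\qquad
 B=\bigl(X[m]+\tfrac1M\bigr)\sqcup X[m']
\]
are equivalent parameters of degree $m+m'$. They are distinct because, in the notation of~\eqref{eq:delta}, $\delta(m)=m(1-e(m/M))\ne0$.
\end{proof}

\subsection{Cuspidal representations}
The central character enters through the following lemma.

\begin{lemma}\label{lem:det}
Let $r$ be a prime dividing $M$, with $r^s\parallel M$ and $r^s\ne2$. If the parameter $C$ is a single orbit and is stable under translation by $X[r]$, then the order of $\det C$ is divisible by $r^s$.
\end{lemma}
\begin{proof}
Let $n=|C|$ and $\xi\in C$. For some $i$, the element $(q^i-1)\xi$ has order $r$. Since $q$ fixes $X[r]$, multiplication by $q^i$ has order $r$ on $C$. Hence $r\mid n$, and $(q^m-1)\xi$ has order $r$ for $m=n/r$.

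Put $\xi'=\frac{q^m-1}{q-1}\xi$. Then $M\xi'$ has order $r$, so the $r$-primary component of $\xi'$ has order $r^{s+1}$. We have
\[
 \det C=(1+q^m+\cdots+q^{(r-1)m})\,\xi'.
\]
The integer in parentheses is divisible by $r$ exactly once, because $q\equiv1\pmod r$, and $q\equiv1\pmod4$ if $r=2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
By Lemma~\ref{lem:dict}, the two representations correspond to equivalent orbits $A,B$ of length $n$ with $\det A=\det B$. Suppose that $A\ne B$, and fix $\alpha\in A$ and $\beta\in B$.

Call $x\in X[M]$ \emph{good} if the orders of $\alpha+x$ and $\beta+x$ are both divisible by $M_0$. For $r^t\parallel M_0$, each of the two conditions excludes at most one coset of $X[r^{t-1}]$ for the $r$-primary component of $x$. Such a coset has density $1/r$ if $r$ is odd, and $1/4$ if $r=2$. So each prime of $M_0$ leaves at least a third of the possibilities. By the divisor bound, the number of good $x$ is $q^{1-o(1)}$, which exceeds $f\sqrt q$ for large $q$.

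For each good $x$, Proposition~\ref{prop:single} gives
\begin{equation}\label{eq:frob}
 B+x=p^j(A+x)
\end{equation}
for some $0\le j<f$, and $j\ne0$ because $A\ne B$. Some value of $j$ occurs for more than $\sqrt q$ elements $x$. The kernel of $p^j-1$ on $X[M]$ has order $p^{\gcd(j,f)}-1<\sqrt q$. Hence there are $x,x'$ satisfying~\eqref{eq:frob} with this $j$ for which
\[
 z=(p^j-1)(x-x')\ne0.
\]
Since $B=p^jA+(p^j-1)x=p^jA+(p^j-1)x'$, we have $B+z=B$.

Let $r$ be a prime dividing the order of $z$, and let $r^s\parallel M$. Then
\begin{equation}\label{eq:noncong}
 p^j\not\equiv1\pmod{r^s},
\end{equation}
and in particular $r^s\ne2$. The orbit $B+x$ is stable under translation by $X[r]$. By Lemma~\ref{lem:det}, the order of $\det(B+x)$ is divisible by $r^s$. On the other hand, $\det(A+x)=\det(B+x)$, so~\eqref{eq:frob} gives $(p^j-1)\det(B+x)=0$. This contradicts~\eqref{eq:noncong}.
\end{proof}

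\begin{remark}
The hypothesis on central characters cannot be dropped. In~\eqref{eq:square}, multiplication by $q$ acts on $A$ as translation by $1/(Q+1)$. Thus $A$ and $B$ are single orbits, and they give non-isomorphic cuspidal representations of $\GL_{Q+1}(\F_{Q^2})$ with the same gamma factors.
\end{remark}

\begin{remark}
We do not claim that the ranges in Theorem~\ref{thm:cusp} are optimal, but its conclusion can fail when $P(n)$ is comparable to $q$. Suppose that $q\ge4$ and that $\ell=2q-1$ is a prime with primitive root $q$, as happens for $q=7,19,27,31$. Then $A=X[\ell]\setminus\{0\}$ is a single orbit, and Lemma~\ref{lem:HD} gives $g(A+x)=\chi_x(-1)g(A)$. The distinct orbits $A$ and $A+2/M$ are therefore equivalent. They have length $2(q-1)$ and the same determinant.
\end{remark}

\section{Consequences}\label{sec:cons}
For generic representations, the converse theorem fails for every $n\ge\nu(q)$. For cuspidal representations, failure is rare.

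\begin{corollary}
There is an absolute constant $c'>0$ such that, for every $q$, the set of $n$ for which the cuspidal representations of $\GL_n(\F_q)$ are not determined by their central characters and the gamma factors~\eqref{eq:def} has upper density $O((\log q)^{-c'})$.
\end{corollary}
\begin{proof}
Erd\H os and Wagstaff~\cite{EW} proved that, for $Z\ge Y\ge10$, the number of integers up to $Z$ divisible by $\ell-1$ for some prime $\ell>Y$ is $O(Z/(\log Y)^{c'})$. We may assume that $q$ is large. Apply this bound to the integers $2n$, with $Y=c\sqrt q$, and use Theorem~\ref{thm:cusp}.
\end{proof}

As in~\cite{NZ}, the results pass to $p$-adic groups.

\begin{corollary}
Let $F$ be a $p$-adic field with residue field $\F_q$. Suppose that $2\le n<\nu(q)$, or that $n$ and $q$ satisfy one of the hypotheses of Theorem~\ref{thm:cusp}. If two unitarizable irreducible supercuspidal representations of $\GL_n(F)$ of level zero have the same gamma factors for all twists by characters of $F^\times$, then they are isomorphic.
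\end{corollary}
\begin{proof}
Equality of these gamma factors implies equality of the central characters~\cite[Corollary~2.7]{JNS}. We may therefore assume that the additive character of $F$ is trivial on the maximal ideal and induces $\psi$. A level zero supercuspidal representation is determined by its central character and a cuspidal representation $\tau$ of $\GL_n(\F_q)$. By~\cite[\S3]{NZ}, its gamma factor twisted by a tame unitary character with reduction $\eta$ is $\gamma(\tau\times\eta)$ times a nonzero factor depending only on $n$, $q$ and $\eta$. The definition of $\nu(q)$, or Theorem~\ref{thm:cusp}, now applies.
\end{proof}

Over a prime field, one value of the Bessel function can suffice.

\begin{corollary}
Let $2\le n<3(p-1)/(4\pi)$ and $\gcd(n,p-1)=1$. An irreducible generic representation $\tau$ of $\GL_n(\F_p)$ is determined by its central character and the number
$\cB_\tau\left(\begin{smallmatrix}0&I_{n-1}\\1&0\end{smallmatrix}\right)$.
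\end{corollary}
\begin{proof}
Let $A$ be the parameter of $\tau$. By~\eqref{eq:def}, Lemma~\ref{lem:dict} and~\eqref{eq:K}, the given number is $(-1)^np^{1-n}K_A((-1)^{n-1})$. For $b\in\F_p^\times$, consider the automorphism that sends $\zeta_p$ to $\zeta_p^b$ and fixes the roots of unity of order prime to $p$. It multiplies $g(A+x)$ by $\chi_{\det A+nx}(b)^{-1}$, and so it sends $K_A(t)$ to $\chi_{\det A}(b)^{-1}K_A(b^nt)$. Every element of $\F_p^\times$ is an $n$th power. Hence the data determine the function $K_A$, and with it all the gamma factors. Theorem~\ref{thm:generic} completes the proof.
\end{proof}

\end{document}
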